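\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dm}{\Delta m^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bv}{{\bf v}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Supernova constraints on flavour conversion in a dense neutrino gas:\\
an exact Landau-Zener formula and a bound on mass and mixing}

\vskip 10pt
{\bf Abstract}
\end{center}

In this article conditions for flavour conversion in a type-II supernova are derived with neutrino-neutrino scattering retained. If the lepton-number distribution changes sign once with the angle to the density gradient, the linear amplification obeys an exact sum rule. This gives a Landau-Zener formula for any number of beams and any steepness of the gradient, where two-beam results and order-of-magnitude estimates have been used so far. If there is no change of sign, a bound on the conversion in terms of mass and mixing is proved for the nonlinear equations and an arbitrary density profile. The results are applied to shock reheating and the r-process.

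\section{Overview of flavour conversion in a supernova}

The shock formed at core bounce stalls at a few hundred kilometres. It is reheated by $\nu_e$ and $\bar\nu_e$ capture, and the same reactions later fix the electron fraction $Y_e$ of the ejecta. Fuller {\it et al.} \cite{fuller} and Qian {\it et al.} \cite{qian} used this to constrain $\dm$ and the vacuum mixing angle $\theta_V$. As reviewed by Goswami \cite{goswami}, conversion requires an MSW resonance in the relevant region, and the Landau-Zener formula decides whether the density gradient is gentle enough. The neutrino-neutrino potential is left out of that argument.

For the measured masses the MSW resonances lie far outside the stalled shock \cite{ds}. It is the omitted potential that can change the flavour below it. A sign change of the lepton number as a function of direction, called an angular crossing, produces fast instabilities \cite{sawyer,morinaga,dasgupta}, and these can alter the explosion \cite{ehring}. Without a crossing there remain slow instabilities, driven by the masses \cite{hannestad,slow}. We treat the first case in section 2, which contains the main result, and the second in section 3.

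\subsection{Neutrino propagation and refraction}

We take two flavours, $\nu_e$ and $\nu_x$, and neglect collisions. Let $dn$ be $\sqrt2G_F$ times the number density of a mode of given species, energy and direction $\bv$. Put $s=+1$ for modes emitted as $\nu_e$ or $\bar\nu_x$, and $s=-1$ for those emitted as $\nu_x$ or $\bar\nu_e$. Each mode carries a unit vector $\bP$, and its probability of having changed flavour is $p=(1-P_3)/2$. The mean-field equation is \cite{sr}
\begin{equation}
(\partial_t+\bv\cdot\nabla)\bP=\Big[\omega\bB+\lambda{\bf e}_3+\int dn'\,s'\kappa\,\bP'\Big]\times\bP,
\qquad \kappa=1-\bv\cdot\bv' .
\label{qke}
\end{equation}
Here $\lambda=\sqrt2G_Fn_e$, $\bB=(\sin2\theta_V,0,-\cos2\theta_V)$, and $\omega=\pm\dm/2E$ for neutrinos and antineutrinos.

For small $S=P_1-iP_2$ one has $p=|S|^2/4$ and \cite{bdr}
\begin{equation}
i(\partial_t+\bv\cdot\nabla)S=(\lambda+\Lambda-\omega\cos2\theta_V)S-VsS-\omega\sin2\theta_V ,
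\label{lin}
\end{equation}
where $\Lambda=\int dn's'\kappa$ and $V$ is the integral operator with kernel $\kappa$. We use the scalar product $(S,S')=\int dn\,S^*S'$, in which $V$ is Hermitian and of rank at most four. The last term is a source. We omit it when computing how a given disturbance is amplified.

Consider a uniform neutrino gas in the profile $\lambda=\lambda_0+\lambda'z$, and write $u=v_z$. As observed in \cite{bwx}, a plane wave remains a plane wave, but its wave number along $z$ drifts as $k-\lambda't$. Its amplitude obeys
\begin{equation}
i\dot S=HS,\qquad H=ku+d(t)-Vs,
\label{ode}
\end{equation}
with the real diagonal term $d=-\lambda'tu+{\bf k}_\perp\cdot\bv+\lambda_0+\Lambda-\omega\cos2\theta_V$.

In the fast limit $\omega$ is dropped from $d$. All modes of one direction can then be merged, so that $s\,dn$ is the net lepton number in that direction and $s$ is its sign.

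\section{Can the flavour change below the shock?}

The drift carries a wave out of the unstable range of $k$, so an instability gives only a finite amplification. Let $n_\pm$ be the integrals of $dn$ over the modes with $s=\pm1$. Bhattacharyya, Wu and Xiong \cite{bwx} integrated the growth rate for two opposite beams and found $2\pi n_+n_-/|\lambda'|$ e-folds. Zaizen and Nagakura \cite{zn} gave an approximate adiabaticity condition for continuous distributions, with a practical version based on the two-beam growth rate. Fiorillo and Raffelt \cite{ray} developed a WKB treatment and obtained a parametric estimate for shallow crossings. The explicit criteria in all three works depend on $n_+n_-/|\lambda'|$, with the dependence on the shape of the distribution left undetermined. We compute this dependence exactly, without the WKB approximation and without solving a dispersion relation.

\subsection{A sum rule for the amplification}

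We assume a {\it single crossing}: for some $u_c$, all modes with $s=+1$ have $u>u_c$ and all modes with $s=-1$ have $u<u_c$. The opposite order is covered by reversing $z$. Axial symmetry is not needed. Define
\begin{equation}
C=\pi\int_+dn\int_-dn'\,\frac{(1-\bv\cdot\bv')^2}{|u-u'|}.
\label{C}
\end{equation}
We take $d$ to be bounded and $\int_+dn\int_-dn'/|u-u'|$ to be finite. The latter holds for any finite set of beams and for any bounded angular density.

Let $U$ be the evolution operator of (\ref{ode}) from time $0$ to time $T$, written in blocks according to $s$. Since $sH$ is Hermitian, $U^\dagger sU=s$. The singular values of such an operator, other than 1, come in pairs $e^{\pm\chi_j}$, where $\sinh\chi_j$ are the singular values of $U_{-+}$. Thus $\chi_1\ge\chi_2\ge\dots$ are the numbers of e-folds gained by independent disturbances, and $e^{\chi_1}=\|U\|$ is the largest possible amplification. We measure the total gain by
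\begin{equation}
h(k,T)=\sum_j\ln\cosh\chi_j=\tfrac12\ln\det\big(U_{++}^\dagger U_{++}\big)\ge0 .
\label{h}
\end{equation}
The determinant exists because $U$ differs from the evolution with $V=0$ by a trace-class operator. We shall show that, for every $T$ and every $d(t)$,
\begin{equation}
\boxed{\ \int_{-\infty}^{\infty}dk\;h(k,T)=C\,T .\ }
\label{sum}
\end{equation}
A density gradient therefore redistributes the gain among wave numbers but cannot change its integral. The proof follows the pattern of the nonlinear Plancherel identity of scattering theory \cite{tt}, and has three steps.

{\bf (i) Complex wave numbers.} Replace $ku$ by $k(u-u_c)$, which multiplies $U$ by a scalar. For $\im k\ge0$ the single crossing gives
\[
\frac{d}{dt}(S,sS)=2\,\im k\int dn\,|u-u_c|\,|S|^2\ge0 .
\]
Hence $U_{++}^\dagger U_{++}\ge1+U_{-+}^\dagger U_{-+}$. The block $U_{++}$ is injective and is a compact perturbation of an invertible operator, so it is invertible. It follows that
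\[
Z=U_{-+}U_{++}^{-1}
\]
is analytic for $\im k>0$, continuous up to the real axis, and satisfies $\|Z\|\le1$. With $D=k(u-u_c)+d$, eq.~(\ref{ode}) gives $Z(0)=0$ and
\begin{align}
\dot Z&=-i(D_-Z-ZD_+)+iF,\label{ric}\\
F&=V_{-+}-V_{--}Z-ZV_{++}+ZV_{+-}Z .\label{F}
\end{align}

{\bf (ii) The Poisson formula.} We have $i\dot U_{++}=(H_{++}+V_{+-}Z)U_{++}$, and $H_{++}$ is Hermitian for real $k$. Differentiating (\ref{h}) then gives
\begin{equation}
h(k,T)=\im\int_0^Tdt\;\tr(V_{+-}Z).
\label{htr}
\end{equation}
Since $V$ has finite rank and $\|Z\|\le1$, the right side extends $h$ to a bounded harmonic function in the upper half plane. It is therefore the Poisson integral of its boundary values:
\[
\pi\eta\,h(i\eta,T)=\int dk\,\frac{\eta^2}{k^2+\eta^2}\,h(k,T).
\]
As $h\ge0$, monotone convergence gives
\begin{equation}
\int dk\,h(k,T)=\pi\lim_{\eta\to\infty}\eta\,h(i\eta,T).
\label{poisson}
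\end{equation}

{\bf (iii) The limit.} Put $k=i\eta$. The kernel of $Z$ between a positive mode and a negative (primed) mode satisfies
\begin{equation}
Z(t)=i\int_0^td\tau\,\exp\Big[-\eta(u-u')(t-\tau)+i\int_\tau^t(d-d')\Big]F(\tau).
\label{duh}
\end{equation}
Suppose that the kernel of $F$ is bounded by $F_0$. Then $|Z|\le F_0\min\{T,1/[\eta(u-u')]\}$. The difference $u-u'$ exceeds both $|u-u_c|$ and $|u'-u_c|$, so the integral of $|Z|$ over either argument is at most $F_0\delta$, where
\[
\delta=\int dn\,\min\Big\{T,\frac1{\eta|u-u_c|}\Big\}\longrightarrow0\qquad(\eta\to\infty).
\]
Let $\kappa_0=\sup|\kappa|$. The right side of (\ref{F}) then differs from $\kappa$ by at most $\kappa_0(2F_0\delta+F_0^2\delta^2)$. For large $\eta$, eqs.~(\ref{duh}) and (\ref{F}) thus map the ball $|F|\le2\kappa_0$ into itself, with Lipschitz constant $O(\delta)$. The fixed point gives the unique solution of (\ref{ric}), and $F=\kappa+O(\delta)$ uniformly.

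From (\ref{duh}), $\eta|Z|\le2\kappa_0/(u-u')$, and $\eta Z\to i\kappa/(u-u')$ for every $t>0$. Dominated convergence in (\ref{htr}) gives $\pi\eta\,h(i\eta,T)\to CT$. Together with (\ref{poisson}) this proves (\ref{sum}).

The proof applies to any bounded, real, symmetric kernel of finite rank. It also allows $\kappa$, $u$ and $u_c$ to depend continuously on $t$, provided $|u-u_c|$ changes by at most a fixed factor for all modes. One replaces $(u-u')(t-\tau)$ in (\ref{duh}) by $\int_\tau^t(u-u')$, and $CT$ by $\int C\,dt$.

\subsection{Parameters for collective flavour conversion}

The quantity which takes the place of the Landau-Zener exponent is
\begin{equation}
N=C/|\lambda'| .
\end{equation}
We consider four situations.

\begin{itemize}
\item {\bf Complete passage through a linear profile.} Take any finite number of beams. For large $|k|$ the spectrum of $H/k=u-u_c+O(1/k)$ splits into a right and a left part. Let $\Pi(k)$ be the difference of the two spectral projections. It commutes with $H$ and is analytic in $1/k$. Moreover $s\Pi=1+O(1/k)$ is Hermitian, with derivative $O(1/k^2)$. The form $(S,s\Pi S)$ therefore changes only through the drift of $k$. Over any period in which the wave number stays larger than $k_1$ in modulus, $\|S\|$ changes by a factor $1+O(1/k_1)$.

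It follows that $h$ is bounded, and that it tends to a limit $h_\infty$ when the initial and final wave numbers go to infinity on opposite sides. If both are on the same side, $h=O(1/k_1^2)$. The initial wave numbers which pass through zero fill an interval of length $|\lambda'|T$, so the left side of (\ref{sum}) is $|\lambda'|Th_\infty+O(\ln T)$. Hence
\begin{equation}
\boxed{\ \prod_j\cosh\chi_j=e^{N}
=\exp\Big[\frac{\pi}{|\lambda'|}\int_+dn\int_-dn'\,\frac{(1-\bv\cdot\bv')^2}{|u-u'|}\Big]\ }
\label{LZ}
\end{equation}
for every $\lambda'\ne0$ and every ${\bf k}_\perp$. In particular
\begin{equation}
\|U\|\le e^N+\sqrt{e^{2N}-1}<2e^N .
\label{max}
\end{equation}
The first inequality is an equality when either population is a single beam, since only one $\chi_j$ is then nonzero. For two opposite beams $N=2\pi n_+n_-/|\lambda'|$, which is the exponent of \cite{bwx}.

For two waves, (\ref{LZ}) is the gain formula of Rosenbluth \cite{rosen}. For more, it is the pseudo-unitary counterpart of the exact corner minors found by Sinitsyn, Lin and Chernyak \cite{slc} in the Hermitian multistate Landau-Zener problem; see also \cite{be,malla}. The single crossing is what makes such a minor control the amplification. Eq.~(\ref{sum}), unlike the constraints of \cite{slc}, holds at finite times and for arbitrary $d(t)$.

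\item {\bf Incomplete passage.} Here the distribution may be continuous. From (\ref{ode}), $\ln\|S\|$ grows no faster than $a=\|V_{+-}\|\le(2C/\pi)^{1/2}$. Cut $[0,T]$ by a grid of spacing $\tau\le T$. Each full step contributes at most $h+\ln2$ to $\ln\|U\|$.

Now average over the offset of the grid. The two end pieces have mean total length $\tau$. A shift of the starting time is a shift of $k$, so by (\ref{sum}) the mean sum of $h$ over the full steps is at most $N$. Thus $\chi_1\le N+a\tau+(T/\tau)\ln2$, and the best $\tau$ gives
\begin{equation}
\chi_1\le N+2\sqrt{aT\ln2}.
\label{finite}
\end{equation}
If the best $\tau$ exceeds $T$, this follows instead from $\chi_1\le aT$. For the passage through a given range $\Delta k$ one has $T=\Delta k/|\lambda'|$, so the last term is small compared with $N$ for gentle gradients.

\item {\bf Uniform matter.} Let $\Gamma(k)$ be the sum of $\im\Omega$ over the unstable eigenvalues $\Omega$ of $H$. For a matrix $M$, the $m$-th roots of the singular values of $M^m$ tend to the moduli of its eigenvalues \cite{yama}. For finitely many beams this gives $h/T\to\Gamma$. Also $h/T$ is bounded by (\ref{htr}), and $h=O(1/k^2)$ uniformly in $T$. Eq.~(\ref{sum}) becomes
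\begin{equation}
\int_{-\infty}^\infty dk\,\Gamma(k)=C .
\label{disp}
\end{equation}

This extends to a continuous distribution in the fast limit if ${\bf k}_\perp=\int dn\,s\,\bv_\perp$ and if $k_*=2\int dn/|u-u_c|$ is finite, as it is for a smooth crossing. After shifts of $k$ and $\Omega$ we then have $H=k(u-u_c)-Vs$. The conserved form
\[
(S,sHS)=k\int dn\,|u-u_c|\,|S|^2-(sS,VsS)
\]
vanishes on the unstable subspace, where $S\to0$ as $t\to-\infty$. By the Cauchy-Schwarz inequality the last term is at most $k_*\int dn|u-u_c||S|^2$ in modulus, so instability requires $|k|\le k_*$. For $k\ne0$ the operator $Vs$ is injective on that subspace, so there are at most four unstable eigenvalues.

Approximate $\bv$ by step functions, rounding $u$ away from $u_c$. This gives systems of beams for which both statements still hold and whose $H$ converges in norm. Hence $\Gamma(k)$ converges for each $k\neq0$, and (\ref{disp}) follows by dominated convergence. The WKB exponent, summed over the unstable branches, is therefore exactly $N$.

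As a check, take an axially symmetric distribution which is odd in $u$, and let $g(u)\,du$ be $\frac12(1-u^2)s\,dn$ integrated over azimuth. The modes proportional to $v_x$ have $\Omega=i|k|y$, where $|k|=2\int_0^1du\,g u/(u^2+y^2)$. Direct integration gives
\[
\int dk\,\im\Omega=\frac12\int_0^\infty k^2dy=\pi\int_0^1\!\!\int_0^1du\,du'\,\frac{g(u)g(u')}{u+u'} .
\]
This is the part of $C$ that comes from the term $v_xv_x'$ in $\kappa$.

\item {\bf Arbitrary profile in a spherical star.} Let the neutrinos stream freely from a sphere of radius $R$. A ray of impact parameter $b$ has radial velocity $u=(1-b^2/r^2)^{1/2}$. Let $s$ change sign once, at $b_c$. A spherically symmetric disturbance proportional to $e^{-i\Omega t}$ obeys (\ref{ode}), with $t$, $k$ and $u$ replaced by $r$, $\Omega$ and $-1/u$. The measure is the conserved flux $r^2u\,dn$, and the kernel is $(1-uu')/(r^2uu')$. For $R<r_1\le r\le r_2$ the quantity $|1/u-1/u_c|$ is comparable to $|b^2-b_c^2|$, so the last paragraph of section 2.1 applies:
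\begin{equation}
\int d\Omega\,\sum_j\ln\cosh\chi_j=\pi\int_{r_1}^{r_2}dr\int_+dn\int_-dn'\,\frac{(1-uu')^2}{|u-u'|}.
\end{equation}
This fixes the gain integrated over frequency for every bounded $\lambda(r)$, including profiles with shocks.
\end{itemize}

Thus a seed of rms amplitude $S_0$ can reach $S_f$ in a complete passage only if $N>\ln(S_f/2S_0)$. In the fast limit, mass and mixing enter only through the seed. Its size is a separate problem \cite{ray}. If one assumes that it equals the mixing in matter, $S_0=\dm\sin2\theta_V/2E\lambda$, the condition reads
\begin{equation}
\dm\sin2\theta_V>E\lambda\,S_f\,e^{-N}.
\end{equation}

\subsection{Typical values in the reheating epoch}

Write $N=\pi w\,n_+n_-/|\lambda'|$. For an axially symmetric distribution, the azimuthal average of $\kappa^2$ is $(u-u')^2+\frac32(1-u^2)(1-u'^2)$. Hence
\begin{equation}
w=\frac1{n_+n_-}\int_+dn\int_-dn'\,\Big[\,|u-u'|+\frac32\,\frac{(1-u^2)(1-u'^2)}{|u-u'|}\Big].
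\label{w}
\end{equation}
The two-beam value is $w=2$. Let $\bar u$ be the mean velocity of the positive population. A backward beam of negative lepton number gives $w=1+\bar u$, which is close to 2. A forward beam gives $w=1-\bar u$, which is small far from the neutrino-sphere.

For a forward crossing of finite width, let the neutrino-sphere be seen as a disc whose central fraction $f$, by area, has a uniform excess of $\bar\nu_e$. Let the rest have a uniform excess of $\nu_e$. To leading order in $R^2/r^2$ we have $1-u^2=2(1-u)$, and the integrals in (\ref{w}) are elementary:
\begin{equation}
w=\frac{R^2}{2r^2}\,\Phi(f),\qquad
\Phi=-\frac32-\frac{2(1+f+f^2)}{f}\ln(1-f)-\frac{2f^2}{1-f}\ln f .
\end{equation}

As an illustration we use $\rho=10^{31}(r/{\rm cm})^{-3}$ g/cc and $Y_e=0.37$, as in \cite{goswami}. We take $R=50$ km, $r=150$ km, and a lepton-number flux of $5\times10^{56}\ {\rm s}^{-1}$ in the positive population. Then $n_+=3.8\times10^3\ {\rm km}^{-1}$ and $|\lambda'|=8.5\times10^3\ {\rm km}^{-2}$. The drift length $n_+/|\lambda'|\approx0.4$ km is much smaller than $r$, and
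\[
N\approx295\,\Phi(f)\,n_-/n_+ .
\]
For any fine division of the disc into beams, (\ref{max}) shows that an amplification of $10^5$ needs $N>10.8$. This gives the following thresholds.

\begin{center}
\begin{tabular}{lcccc}
\hline
 & $f=0.1$ & $f=0.5$ & $f=0.8$ & two opposite beams\\
\hline
$w$ & 0.049 & 0.22 & 0.54 & 2\\
smallest $n_-/n_+$ & 0.041 & 0.009 & 0.004 & 0.001\\
\hline
\end{tabular}
\end{center}

In this example a forward crossing must be about 4 to 40 times deeper than the two-beam formula indicates.

\section{Mass, mixing and r-process nucleosynthesis}

The r-process requires $Y_e<0.5$. Qian {\it et al.} \cite{qian} turned this into a limit on mass and mixing by means of the Landau-Zener formula, and Qian and Fuller \cite{qf} examined how a neutrino background changes it. We first give an exact statement about that formula, and then a bound which does not rely on it. The term $\omega$ is kept throughout this section.

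\subsection{MSW transitions in a dense neutrino gas}

Restore the source in (\ref{lin}), for the linear profile and an arbitrary uniform distribution. If $S=0$ at $t=0$, the solution is
\[
S(t,z)=i\sin2\theta_V\int_0^td\tau\,e^{-i\lambda'z\tau}\,U(\tau)\,\omega ,
\]
where $U$ is taken at zero initial wave vector. Plancherel's theorem in $z$ and $U^\dagger sU=s$ give
\begin{equation}
\frac{d}{dt}\int dz\int dn\,s\,p=\int dn\,s\,|u|\;\frac{\pi\omega^2\sin^22\theta_V}{2|u\lambda'|}.
\end{equation}
The last factor is the Landau-Zener conversion probability of a single neutrino, to lowest order in the mixing. To this order the net lepton number converted is unaffected by neutrino-neutrino scattering of any strength. The probabilities of individual modes may still change.

\subsection{A bound for any density profile}

For massless neutrinos, lepton-number conservation prevents conversion when there is no angular crossing \cite{johns,fast}. With masses, Fiorillo and Raffelt find linear growth rates of order $\omega/\epsilon$, where $\epsilon$ is the lepton asymmetry \cite{slow,ray}. We show that this scale limits the solutions of the nonlinear equation (\ref{qke}).

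Let neutrinos be emitted steadily from a sphere of radius $R$. Neither the emission nor $\lambda(t,{\bf x})$ need have any symmetry. Denote by $\la\cdot\ra$ the average over species and energy on one ray, with weight $dn$. Assume that on every ray
\begin{equation}
\la s\ra\ge\epsilon>0,\qquad\la\omega^2\ra\le\omega_0^2 .
\end{equation}
A bar denotes the average over time, which we assume to exist, and over rays, weighted by their flux through the sphere of radius $r$. Put $\bxi=\bP-{\bf e}_3$, so that $|\bxi|^2=4p$, and define
\[
X^2=\overline{\la|\bxi|^2\ra}=4\bar p,\qquad
W^2=\overline{\la|\bxi-\la\bxi\ra|^2\ra},\qquad
Q=\overline{\la s|\bxi|^2\ra}.
\]
The radial derivative of such an average is the average of $u^{-1}d/dl$, where $l$ is the length along the ray. The longest path to radius $r$ has length $L=(r^2-R^2)^{1/2}$, and $u^{-1}\le dL/dr$. We write $\sigma=\sin2\theta_V$.

First consider $Q$. Along a ray, $d|\bxi|^2/dl=-2\,dP_3/dl$, to which matter does not contribute. The factor $u^{-1}$ turns the flux weight into $dn$. The neutrino term then cancels at each point, because $\int dn\,dn'ss'\kappa\,\bP'\times\bP=0$. The vacuum term is at most $2|\omega|\sigma|\bxi|$, so
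\begin{equation}
dQ/dL\le2\omega_0\sigma X .
\label{dQ}
\end{equation}

Next consider $W$. The variance on a ray is $1-|{\bf m}|^2$, with ${\bf m}=\la\bP\ra$. The matter and neutrino terms rotate all modes of a ray together, and so
\[
d|{\bf m}|^2/dl=2\la\omega(\bP-{\bf m})\ra\cdot({\bf m}\times\bB).
\]
Since $|{\bf m}\times\bB|\le|\la\bxi\ra|+\sigma$, we obtain
\begin{equation}
dW/dL\le\omega_0(X+\sigma).
\label{dW}
\end{equation}

Finally, $Q$ and $W$ control $X$. With $\beta=2/\epsilon-\epsilon/2>1$,
\[
\Big\la\frac1{\beta+s}\Big\ra=\frac{\beta-\la s\ra}{\beta^2-1}\le\frac\epsilon2 .
\]
The Cauchy-Schwarz inequality gives $|\la\bxi\ra|^2\le\frac\epsilon2\la(\beta+s)|\bxi|^2\ra$. Averaged over rays, this is $X^2-W^2\le\frac\epsilon2(\beta X^2+Q)$, or
\begin{equation}
X^2\le 2Q/\epsilon+4W^2/\epsilon^2 .
\label{coerce}
\end{equation}

Let $X_0=2\sqrt{\bar p_0}$ describe any seed present at $r=R$, and put $I=X_0+\omega_0\int_0^L(X+\sigma)\,dL$. Eqs.~(\ref{dQ}) and (\ref{dW}) give $Q\le(X_0+2\sigma)I$ and $W\le I$. Then (\ref{coerce}) gives
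\[
X+\sigma\le\Psi\equiv2I/\epsilon+X_0/2+2\sigma .
\]
It follows that $d\Psi/dL\le2\omega_0\Psi/\epsilon$, and therefore
\begin{equation}
\boxed{\ \sqrt{\bar p}\le\Big[\sin2\theta_V+\Big(\frac2\epsilon+\frac12\Big)\sqrt{\bar p_0}\,\Big]\,e^{2\omega_0L/\epsilon}.\ }
\label{nl}
\end{equation}
Neither the matter density nor the neutrino density appears. The same proof holds in a periodic box, with $L=t$. An energy-dependent diagonal potential, such as that of \cite{nonlocal}, enters only (\ref{dW}). It is included by adding its largest rms value to $\omega_0$.

The exponent is close to the best possible. An isotropic gas of $\nu_e$ and $\bar\nu_e$ of one energy, with inverted ordering and small mixing, has the bipolar growth rate $(n\omega_0-\omega_0^2-n^2\epsilon^2/4)^{1/2}$, where $n=\int dn$ \cite{hannestad}. Its maximum over $n$ is $\omega_0\sqrt{1-\epsilon^2}/\epsilon$. For small $\epsilon$ this is half the rate in (\ref{nl}).

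With $\bxi$ replaced by $S$ and $\sigma=0$, the proof also applies to each wave in (\ref{ode}). A wave drifting through a range $\Delta k$ thus gains at most
\[
\frac{2\omega_0\Delta k}{\epsilon|\lambda'|}+\ln\Big(\frac2\epsilon+\frac12\Big)
\]
e-folds. This turns the estimate of \cite{ray} for slow modes into an inequality.

\subsection{Condition for neutron-rich ejecta}

Set $\bar p_0=0$ and $\omega_0=\dm/2E_0$. By (\ref{nl}), converting a fraction $\bar p$ of the neutrinos requires
\begin{equation}
\dm\ge\frac{\epsilon E_0}{2L}\,\ln\frac{\bar p}{\sin^22\theta_V}.
\label{mass}
\end{equation}
We use the model of \cite{goswami,qian}, with a common emitting sphere. The luminosities are equal, the capture rates are proportional to the flux weighted by $E^2$, and the spectra are Fermi-Dirac with $T_{\nu_e}=3.49$, $T_{\bar\nu_e}=5.08$ and $T_{\nu_x}=T_{\bar\nu_x}=7.94$ MeV. The fluxes are proportional to $1/T_i$. The means of $E^{-2}$, $E^2$ and $E^4$ are $0.384/T_i^2$, $12.9\,T_i^2$ and $396\,T_i^4$. This gives $\epsilon=0.12$ and $E_0=7.4$ MeV.

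The ejecta are neutron rich if $\bar\nu_e$ capture is faster than $\nu_e$ capture. Without conversion the difference of the rates is $12.9(T_{\bar\nu_e}-T_{\nu_e})\approx20.6$ in these units. By the Cauchy-Schwarz inequality and $p^2\le p$, conversion changes it by at most
\[
\Big(396\sum_iT_i^3\;\sum_iT_i^{-1}\;\bar p\Big)^{1/2}=585\sqrt{\bar p}.
\]
So $Y_e<0.5$ holds in this model, for every density profile and every luminosity, if
\begin{equation}
\dm<8.8\times10^{-7}\,{\rm eV}^2\,\Big(\frac{100\ {\rm km}}{L}\Big)\ln\frac{1.2\times10^{-3}}{\sin^22\theta_V}.
\end{equation}
This region is much smaller than the one allowed by the MSW analysis, because it also guards against collective conversion. The measured parameters lie outside it. Eq.~(\ref{nl}) therefore limits how quickly slow conversion can develop in a real supernova, but does not exclude it.

\vskip 10pt
In conclusion, the competition between a single angular crossing and a density gradient is governed by the integral (\ref{C}), which can be evaluated directly from the angular distribution. Without a crossing, the conversion obeys the nonlinear bound (\ref{nl}). Both results assume two flavours and no collisions. The first is also restricted to the linear regime and to a crossing at a fixed angle to the gradient. Its use in a supernova requires the fast limit, which may fail for very shallow crossings. Multiple or tilted crossings, and the combined effect of a crossing and the mass term, remain open.

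\begin{thebibliography}{99}
\bibitem{fuller} G. M. Fuller, R. Mayle, B. S. Meyer and J. R. Wilson, Astrophys. J. {\bf 389}, 517 (1992).
\bibitem{qian} Y.-Z. Qian {\it et al.}, Phys. Rev. Lett. {\bf 71}, 1965 (1993).
\bibitem{goswami} S. Goswami, {\it Supernova constraints on neutrino mass and mixing}, hep-ph/0104094.
\bibitem{ds} A. S. Dighe and A. Yu. Smirnov, Phys. Rev. D {\bf 62}, 033007 (2000).
\bibitem{sawyer} R. F. Sawyer, Phys. Rev. Lett. {\bf 116}, 081101 (2016).
\bibitem{morinaga} T. Morinaga, Phys. Rev. D {\bf 105}, L101301 (2022).
\bibitem{dasgupta} B. Dasgupta, Phys. Rev. Lett. {\bf 128}, 081102 (2022).
\bibitem{ehring} J. Ehring, S. Abbar, H.-T. Janka, G. Raffelt and I. Tamborra, Phys. Rev. Lett. {\bf 131}, 061401 (2023).
\bibitem{hannestad} S. Hannestad, G. G. Raffelt, G. Sigl and Y. Y. Y. Wong, Phys. Rev. D {\bf 74}, 105010 (2006).
\bibitem{slow} D. F. G. Fiorillo and G. G. Raffelt, JHEP {\bf 04}, 146 (2025), arXiv:2412.02747.
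\bibitem{sr} G. Sigl and G. Raffelt, Nucl. Phys. B {\bf 406}, 423 (1993).
\bibitem{bdr} A. Banerjee, A. Dighe and G. Raffelt, Phys. Rev. D {\bf 84}, 053013 (2011).
\bibitem{bwx} S. Bhattacharyya, M.-R. Wu and Z. Xiong, arXiv:2504.11316.
\bibitem{zn} M. Zaizen and H. Nagakura, arXiv:2604.13617.
\bibitem{ray} D. F. G. Fiorillo and G. G. Raffelt, arXiv:2604.18689.
\bibitem{tt} T. Tao and C. Thiele, {\it Nonlinear Fourier Analysis}, arXiv:1201.5129.
\bibitem{rosen} M. N. Rosenbluth, Phys. Rev. Lett. {\bf 29}, 565 (1972).
\bibitem{slc} N. A. Sinitsyn, J. Lin and V. Y. Chernyak, arXiv:1609.06285.
\bibitem{be} S. Brundobler and V. Elser, J. Phys. A {\bf 26}, 1211 (1993).
\bibitem{malla} R. K. Malla, J. Cen, W. J. M. Kort-Kamp and A. Saxena, arXiv:2304.03471.
\bibitem{yama} T. Yamamoto, J. Math. Soc. Japan {\bf 19}, 173 (1967).
\bibitem{qf} Y.-Z. Qian and G. M. Fuller, Phys. Rev. D {\bf 51}, 1479 (1995).
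\bibitem{johns} L. Johns, arXiv:2402.08896.
\bibitem{fast} D. F. G. Fiorillo and G. G. Raffelt, JHEP {\bf 08}, 225 (2024), arXiv:2406.06708.
\bibitem{nonlocal} D. F. G. Fiorillo and G. G. Raffelt, arXiv:2612.04490.
\end{thebibliography}

\end{document}
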